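# Sharp invariance principles for the odometer of the divisible sandpile with correlated weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cipriani, de Graaff and Ruszel proved that, for Gaussian weights with bounded Fourier multipliers, the rescaled odometer of the divisible sandpile on the torus converges modulo constants in Sobolev spaces of sufficiently negative order. We allow arbitrary multipliers and any i.i.d. driving noise of finite variance. We give a necessary and sufficient condition for convergence in every Besov space $B^\alpha_{p,q}$ with $p,q<\infty$. Except at the endpoint regularity, we do the same for the Hölder and uniform topologies. For fractional weights, which include i.i.d. weights, we also treat the additive constant. When the limit field is continuous, we find the exact condition for universality of the full odometer, and a new limit at the threshold. In the log-correlated case we determine the constant up to $O(1)$ for a class of non-Gaussian weights.

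## 1. Setting and results

### 1.1 The model

Let $V_n=\mathbb Z^d/n\mathbb Z^d$, $N=n^d$ and $e_\xi(y)=e^{2\pi i\xi\cdot y}$. Norms of elements of $V_n$ refer to representatives in $(-n/2,n/2]^d$. A bar denotes the average over $V_n$.

Let $K_n$ be any stationary covariance on $V_n$, with multiplier $\hat K_n(\xi)=N^{-1}\sum_zK_n(z)e_{-\xi}(z/n)\ge0$. Let $(\zeta_z)_{z\in V_n}$ be i.i.d. with a fixed law of mean 0 and variance 1. The weights are $\sigma=K_n^{1/2}\zeta$, that is,
$$\sigma(x)=\sum_{\xi\in V_n}\hat K_n(\xi)^{1/2}W_n(\xi)e_\xi(x/n),\qquad W_n(\xi)=N^{-1/2}\sum_z\zeta_ze_{-\xi}(z/n).$$
They have covariance $K_n$. Gaussian $\zeta$ gives the weights of [CGR].

Start the sandpile from $1+\sigma-\bar\sigma$. The odometer $u_n(x)$ is the total mass emitted from $x$. By [LMPU, Lemma 7.1] it is determined by
$$-\Delta u_n=\sigma-\bar\sigma,\qquad \min u_n=0,$$
where $\Delta f(x)=\frac1{2d}\sum_{y\sim x}(f(y)-f(x))$. The eigenvalues of $-\Delta$ are $a_n\mu_n(\xi)$, where
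$$a_n=\frac{2\pi^2}{dn^2},\qquad \mu_n(\xi)=\frac{n^2}{\pi^2}\sum_i\sin^2\frac{\pi\xi_i}n\asymp|\xi|^2 .$$

Define a real trigonometric polynomial $G_n$ on $\mathbb T^d$ by
$$\hat G_n(\xi)=2^{-\#\{i:\,|\xi_i|=n/2\}}\,\hat K_n(\xi)^{1/2}/\mu_n(\xi)\qquad(\xi\in\mathbb Z^d,\ 0<|\xi|_\infty\le n/2),$$
all other coefficients being zero. Set
$$X_n=N^{-1/2}\sum_z\zeta_z\,G_n(\cdot-z/n),\qquad M_n=\min_{x\in V_n}X_n(x/n),\qquad U_n=X_n-M_n .$$
Then $X_n(x/n)=a_n(u_n(x)-\bar u_n)$ and $U_n(x/n)=a_nu_n(x)$. So $X_n$ is the rescaled odometer modulo constants, and $U_n$ is the rescaled odometer itself.

Throughout we assume
$$\hat K_n(\xi)\to\hat K(\xi)\in[0,\infty)\quad\text{for each }\xi\in\mathbb Z^d\setminus\{0\}.\tag{L}$$
By Lindeberg's theorem, the $W_n(\xi)$ converge jointly in law to the Fourier coefficients $W(\xi)$ of white noise. Since $\hat X_n=\hat G_nW_n$, condition (L) is necessary and sufficient for the Fourier coefficients of $X_n$ to converge jointly in law. The limits are the coefficients of
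$$\Xi=\sum_{\xi\ne0}\hat K(\xi)^{1/2}|\xi|^{-2}W(\xi)e_\xi .$$

Fix a smooth, radially nonincreasing $\chi$, equal to 1 for $|\xi|\le1$ and to 0 for $|\xi|\ge2$. Let $S_j$ be the Fourier multiplier $\chi(2^{-j}\xi)$, and put $P_0=S_0$ and $P_j=S_j-S_{j-1}$. The space $B^\alpha_{p,q}$ is the completion of $C^\infty(\mathbb T^d)$ under the norm $\|(2^{j\alpha}\|P_jf\|_p)_{j\geq0}\|_{\ell^q}$. Thus $B^\alpha_{2,2}=H^\alpha$, and $B^\alpha_{\infty,\infty}$ carries the Hölder norm when $0<\alpha<1$.

### 1.2 Previous results

- The main theorem of [CGR] assumes Gaussian weights, $\sup_{n,\xi}\hat K_n(\xi)<\infty$ and $\hat K>0$. It gives convergence of the piecewise constant interpolation, modulo constants, in a $\hat K$-weighted Sobolev space. In the usual indexing, the order of this space is $\alpha<-\max(d,\,2+d/2)$. That paper proposes a Donsker-type theorem as a further goal.
- For i.i.d. weights of finite variance, convergence modulo constants in negative Sobolev spaces is due to [CHR], and to [CJR] for long-range toppling.
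- For i.i.d. Gaussian weights, [LMPU] found the order of the expected odometer. It is $\log n$ when $d=4$.
- Convergence in strong topologies is known for related Gaussian models: the membrane model [CDH], and fractional polyharmonic fields in Besov and Hölder spaces [DS].
- Bou-Rabee and Panagiotis [BP] study a different object, the time-$t$ odometer on $\mathbb Z^d$ with i.i.d. weights. Among other results, under exponential moments they obtain a locally uniform scaling limit for $d\le3$ and growth of order $\log t$ for $d=4$.
- For partial sum processes, sharp tail conditions in Hölder and Besov norms are due to [RS] and [GR]. They are the model for our criterion.

### 1.3 New results

For $\mathcal B=B^\alpha_{p,q}$, put $b_n(\mathcal B)=N^{-1/2}\|G_n\|_{\mathcal B}$ and consider the condition
$$b_n(\mathcal B)\,\|\zeta\|_{\ell^p(V_n)}\to0\quad\text{in probability}.\tag{S}$$
For $p<\infty$, taking Laplace transforms shows that (S) is equivalent to $N\,\mathbb E\min(|b_n(\mathcal B)\zeta_0|^p,1)\to0$. For $p=\infty$, it is equivalent to $N\,\mathbb P(b_n(\mathcal B)|\zeta_0|>\epsilon)\to0$ for all $\epsilon>0$. We also write $b_n=N^{-1/2}G_n(0)$.

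**Theorem 1.** Assume (L), and let $\alpha\in\mathbb R$.

(a) Let $1\le p,q<\infty$. Then $X_n\Rightarrow\Xi$ in $B^\alpha_{p,q}$ if and only if $G_n$ converges in $B^\alpha_{2,q}$ and, in case $p>2$, (S) holds.

(b) Let $1\le q\le\infty$, and suppose $\sup_n\|G_n\|_{H^r}<\infty$ for some $r>\alpha$. Then $X_n\Rightarrow\Xi$ in $B^\alpha_{\infty,q}$ if and only if (S) holds.

(c) Suppose $\sup_n\|G_n\|_{H^r}<\infty$ for some $r>0$. Then $X_n\Rightarrow\Xi$ in $C(\mathbb T^d)$ if and only if $N\,\mathbb P(b_n|\zeta_0|>\epsilon)\to0$ for all $\epsilon>0$. The same holds for the multilinear interpolation of the lattice values.

By (a), convergence in $B^\alpha_{\infty,q}$ forces $G_n$ to be bounded in $H^r$ for every $r<\alpha$. So the extra hypotheses in (b) and (c) exclude only an endpoint.

For $s\in\mathbb R$, put $h=s-d/2$. For $h>0$, put
$$\psi(t)=t^{d/h}\quad\text{if }h\ne d/2,\qquad\psi(t)=(t\log t)^2\quad\text{if }h=d/2.$$

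**Corollary 2.** Assume (L) and $\hat K_n(\xi)\le C|\xi|^{4-2s}$ on $V_n\setminus\{0\}$. Then $X_n\Rightarrow\Xi$:

1. in $H^\alpha$ if $\alpha<h$ (for the piecewise constant interpolation, if $\alpha<\min(h,1/2)$);
2. in $B^\alpha_{\infty,\infty}$, for $\alpha<h$, if $t^{d/(h-\alpha)}\mathbb P(|\zeta_0|>t)\to0$ as $t\to\infty$;
3. in $C(\mathbb T^d)$, for $h>0$, if $\psi(t)\mathbb P(|\zeta_0|>t)\to0$.

If also $\hat K_n(\xi)\ge c|\xi|^{4-2s}$, each "if" becomes "if and only if".

The hypothesis of [CGR] is the case $s=2$. Their weighted norm is then dominated by the usual one, so item 1 contains their theorem. It removes Gaussianity and positivity of $\hat K$, and it raises the range from $\alpha<-\max(d,2+d/2)$ to the optimal $\alpha<\min(1/2,\,2-d/2)$. Item 3 is the Donsker theorem they proposed.

The next two theorems concern the full odometer for the **fractional weights**
$$\hat K_n(\xi)=\mu_n(\xi)^{2-s}\quad(\xi\ne0).\tag{F}$$
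This is the family of [CGR, Section 4.4], now with general noise. The case $s=2$ is the classical model: if $v_n$ is the odometer for the i.i.d. weights $\zeta$, then $u_n=N^{1/2}v_n$.

Let $\omega_d$ be the area of the unit sphere in $\mathbb R^d$. For $0<s<d$, put
$$I_s=\int_{\mathbb T^d}\Big(\pi^{-2}\sum_i\sin^2\pi y_i\Big)^{-s/2}dy .$$

**Theorem 3.** Assume (F) with $h>0$, and view $U_n$ in $H^\alpha$ for any fixed $\alpha<h$. Let $\ell(t)=\psi(t)\mathbb P(\zeta_0<-t)$.

(a) $(U_n)$ is tight if and only if $\limsup_{t\to\infty}\ell(t)<\infty$.

(b) $U_n\Rightarrow\Xi-\min\Xi$ if and only if $\ell(t)\to0$.

(c) Suppose $\ell(t)\to c\in(0,\infty)$, which forces $h\le d/2$. Then $U_n\Rightarrow\Xi-M$, where
$$\mathbb P(M>m\mid\Xi)=\mathbf 1_{\{m<\min\Xi\}}\exp\Big(-c\kappa\int_{\mathbb T^d}(\Xi(y)-m)^{-d/h}dy\Big).$$
Here $\kappa=I_s^{d/h}$ if $h<d/2$, and $\kappa=(2\omega_d/d)^2$ if $h=d/2$.

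Only the left tail of the noise matters here. For i.i.d. weights, the condition in (b) is automatic when $d=1$. It reads $(t\log t)^2\mathbb P(\zeta_0<-t)\to0$ when $d=2$, and $t^6\mathbb P(\zeta_0<-t)\to0$ when $d=3$. So the finite-variance universality of [CHR] fails for the odometer itself in dimensions 2 and 3.

**Theorem 4.** Assume (F) with $h=0$. Put
$$\beta_c=\sqrt{2d/\omega_d},\qquad\mathfrak m_n=\beta_c^{-1}\big(2d\log n-\tfrac32\log\log n\big).$$
Suppose $\mathbb E|\zeta_0|^3<\infty$, and $\mathbb Ee^{-\theta\zeta_0}<\infty$ for some $\theta>\beta_cI_{d/2}$. Then
$$\sup_{n\geq3}\mathbb E|a_n\bar u_n-\mathfrak m_n|<\infty .$$
Hence $U_n-\mathfrak m_n$ is tight in $H^\alpha$ for every $\alpha<0$. In particular, for such i.i.d. weights in $d=4$,
$$\mathbb Ev_n(x)=\frac8\pi\log n-\frac3{2\pi}\log\log n+O(1).$$

In Theorem 4 we do not claim convergence in law of the constant, or optimality of the moment assumptions.

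## 2. Proof of Theorem 1

Write $X[F,t]=N^{-1/2}\sum_zt_zF(\cdot-z/n)$. Call $F$ *admissible* if it is real with spectrum in $\{0<|\xi|_\infty\le n/2\}$. For such $F$,
$$\sum_zF(y-z/n)=0,\qquad v_F(y):=N^{-1}\sum_zF(y-z/n)^2\le2^d\|F\|_2^2,\qquad\int v_F=\|F\|_2^2 .\tag{1}$$
The inequality follows from Parseval's identity on $V_n$, because each residue class contains at most $2^d$ frequencies of $F$. By the first identity, i.i.d. variables $t_z$ may be centred without changing $X[F,t]$.

On each space $\mathcal B$ in Theorem 1, the finite-rank operators $S_J$ are uniformly bounded and converge strongly to the identity. The Fourier coefficients of $X_n$ converge in law. Hence $X_n\Rightarrow\Xi$ in $\mathcal B$ if and only if
$$\lim_{J\to\infty}\limsup_{n\to\infty}\mathbb P\big(\|X[F_{n,J},\zeta]\|_{\mathcal B}>\epsilon\big)=0\quad\text{for all }\epsilon>0,\tag{2}$$
where $F_{n,J}=(I-S_J)G_n$.

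### 2.1 Sufficiency in (a) and (b)

**Lemma 5.** Let $F$ be admissible, and let $\eta_z$ be i.i.d. with $\mathbb E\eta_0^2\le1$ and $|\eta_0|\le T$.

(i) Let $2\le p<\infty$ and $1\le q<\infty$. If $p>2$, assume $N\mathbb E|\eta_0|^p\le T^p$. Then
$$\big(\mathbb E\|X[F,\eta]\|_{B^\alpha_{p,q}}^q\big)^{1/q}\le C\big(\|F\|_{B^\alpha_{2,q}}+TN^{-1/2}\|F\|_{B^\alpha_{p,q}}\big).$$

(ii) Let $\delta>0$ and $j\ge0$. With probability at least $1-2^{-j}$,
$$\|P_jX[F,\eta]\|_\infty\le C_\delta\big(2^{j\delta}\|P_jF\|_2+TN^{-1/2}\|P_jF\|_\infty\big).$$

*Proof.* Centre the $\eta_z$, so that they are bounded by $2T$. Put $Z=X[P_jF,\eta]$.

(i) Apply Rosenthal's inequality at each point and integrate, using (1). This gives
$$(\mathbb E\|Z\|_p^p)^{1/p}\le C\big(\|P_jF\|_2+TN^{-1/2}\|P_jF\|_p\big).$$
For $p=2$ the variance identity suffices. Each summand of $Z$ has $L^p$ norm at most $2TN^{-1/2}\|P_jF\|_p$.

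The Hoffmann-Jørgensen inequality [LT, Theorem 6.20] says that independent centred vectors of norm at most $a$ satisfy $(\mathbb E\|\sum Z_z\|^q)^{1/q}\le C_q(\mathbb E\|\sum Z_z\|+a)$. So the displayed bound also holds for $(\mathbb E\|Z\|_p^q)^{1/q}$. Multiply by $2^{j\alpha}$ and take the $\ell^q$ norm in $j$.

(ii) Put
$$v=2^d\|P_jF\|_2^2,\qquad L=2\delta(j+1)\log2,\qquad a=2TN^{-1/2}\|P_jF\|_\infty+e^{L/2}\sqrt v.$$
The summands of $Z(y)$ are bounded by $a$ and have total variance at most $v$. Bennett's bound gives
$$\log\mathbb Ee^{\pm LZ(y)/a}\le va^{-2}(e^L-1-L)\le1 .$$
Thus $\mathbb P(|Z(y)|>Aa)\le2e^{1-AL}$ for every $A>0$.

The polynomial $Z$ has degree at most $2^{j+1}$. By Bernstein's derivative inequality, $\|Z\|_\infty$ is at most twice the maximum of $|Z|$ over a fixed grid of $C2^{jd}$ points. Take a union bound, with $A=A(\delta,d)$ large. ∎

We now verify (2). If $b_n(\mathcal B)=0$ then $X_n=0$, so we may assume $b_n(\mathcal B)>0$. The case $p<2$ follows from $p=2$ by embedding.

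Fix $\epsilon\in(0,1)$, and put $T=\epsilon/b_n(\mathcal B)$ and $\eta_z=\zeta_z\mathbf 1_{\{|\zeta_z|\le T\}}$. Then $\mathbb P(\eta=\zeta)\to1$. For $p>2$ this follows from (S). For $p=2$ it follows from $b_n(\mathcal B)=O(N^{-1/2})$ and finite variance. If $2<p<\infty$, then (S) also gives $N\mathbb E|\eta_0|^p\le T^p$ for large $n$.

In case (a), Lemma 5(i) bounds $(\mathbb E\|X[F_{n,J},\eta]\|_{\mathcal B}^q)^{1/q}$ by $C(\|F_{n,J}\|_{B^\alpha_{2,q}}+\epsilon)$. Since $G_n$ converges in $B^\alpha_{2,q}$, the first term tends to 0 as $J\to\infty$, uniformly in $n$. As $\epsilon$ is arbitrary, (2) follows.

In case (b), take $\delta=(r-\alpha)/2$. We have $P_jF_{n,J}=0$ for $j<J$, and $\|P_jF_{n,J}\|_2\le C2^{-jr}$ for all $j$. Lemma 5(ii) gives
$$\mathbb P\big(\|X[F_{n,J},\eta]\|_{\mathcal B}>C(2^{-J\delta}+\epsilon)\big)\le2^{1-J},\tag{3}$$
and (2) follows. Note that the estimate (3) does not use (S).

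### 2.2 Necessity in (a) and (b)

Assume (2), and write $F=F_{n,J}$. Let $\tilde\zeta=\zeta-\zeta'$, where $\zeta'$ is an independent copy of $\zeta$. For $t\in\mathbb R^{V_n}$, put
$$R(t)=\mathbb E\|X[F,(\varepsilon_zt_z)_z]\|_{\mathcal B},$$
where the $\varepsilon_z$ are independent uniform signs.

By Kahane's inequality [LT, Theorem 4.7], all moments of the norm of a Rademacher sum are comparable. By the Paley–Zygmund inequality, the norm is therefore at least $R(t)/2$ with probability at least an absolute constant. Since $\tilde\zeta$ is symmetric, (2) gives
$$\lim_J\limsup_n\mathbb P(R(\tilde\zeta)>\epsilon)=0\quad\text{for all }\epsilon>0.\tag{4}$$
For $p<\infty$, Jensen's inequality in $\ell^q$, followed by the inequalities of Kahane and Khintchine, gives
$$R(t)\ge c\,\Big\|\Big(2^{j\alpha}\Big\|\Big(N^{-1}\sum_zt_z^2\,P_jF(\cdot-z/n)^2\Big)^{1/2}\Big\|_p\Big)_j\Big\|_{\ell^q}.\tag{5}$$

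*Convergence of $G_n$ in (a).* By (1),
$$\|v_{P_jF}^{1/2}\|_p\ge\|v_{P_jF}^{1/2}\|_1\ge2^{-d/2}\|P_jF\|_2.$$
So (5) gives $R(\mathbf 1)\ge c\|F\|_{B^\alpha_{2,q}}$.

Choose $c_0>0$ with $\rho:=\mathbb P(|\tilde\zeta_0|\ge c_0)>0$, and put $\tau_z=\mathbf 1_{\{|\tilde\zeta_z|\ge c_0\}}$. The function $R$ is convex and even in each coordinate, so it is nondecreasing in each $|t_z|$. Therefore
$$R(\tilde\zeta)\ge c_0R(\tau),\qquad R(\tau)\le R(\mathbf 1),\qquad\mathbb ER(\tau)\ge\rho R(\mathbf 1).$$
It follows that $R(\tilde\zeta)\ge c_0\rho R(\mathbf 1)/2$ with probability at least $\rho/2$. Now (4) gives $\lim_J\limsup_n\|F_{n,J}\|_{B^\alpha_{2,q}}=0$. Together with (L), this makes $G_n$ Cauchy in $B^\alpha_{2,q}$.

*Condition (S) for $2<p\le\infty$.* We have
$$R(t)\ge cN^{-1/2}\|F\|_{\mathcal B}\|t\|_{\ell^p}.$$
For $p<\infty$, bound the inner $\ell^2$ norm in (5) from below by the $\ell^p$ norm. For $p=\infty$, set all but the largest coordinate of $t$ to zero. Since $\|S_JG_n\|_{\mathcal B}\le C_J$,
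$$b_n(\mathcal B)\|\tilde\zeta\|_{\ell^p}\le CR(\tilde\zeta)+C_JN^{-1/2}\|\tilde\zeta\|_{\ell^p}.$$
By finite variance, $N^{-1/2}\|\tilde\zeta\|_{\ell^2}$ is tight and $N^{-1/2}\|\tilde\zeta\|_{\ell^\infty}\to0$ in probability. By interpolation, the last term tends to 0 in probability. So (4) gives (S) for $\tilde\zeta$.

Finally, for every $t>0$,
$$\mathbb P(|\tilde\zeta_0|>t)\ge\min\{\mathbb P(\zeta_0\le0),\mathbb P(\zeta_0\ge0)\}\,\mathbb P(|\zeta_0|>t).$$
The equivalent forms of (S) in Section 1.3 now give (S) for $\zeta$.

### 2.3 Part (c)

The coefficients $\hat G_n$ and the symbols of the $P_j$ are nonnegative. Hence
$$\|G_n\|_{B^0_{\infty,1}}=\sum_jP_jG_n(0)=G_n(0)=\|G_n\|_\infty .\tag{6}$$
Sufficiency follows from (b), since $B^0_{\infty,1}$ embeds in $C(\mathbb T^d)$. The necessity argument for $p=\infty$ applies verbatim to the supremum norm.

The multilinear interpolation differs from $X_n$ by at most the modulus of continuity of $X_n$ at scale $\sqrt d/n$. So it converges whenever $X_n$ does. Conversely, it equals $X[\tilde G_n,\zeta]$, where $\tilde G_n$ is the multilinear interpolation of $G_n$. We have $\|\tilde G_n\|_\infty=G_n(0)$ and $\|S_J\tilde G_n\|_\infty\le C_J$. These are the only properties of the kernel used in the necessity argument for $p=\infty$. ∎

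## 3. Proof of Corollary 2

We have $\hat G_n(\xi)\le C|\xi|^{-s}$, so $G_n$ converges in $H^\alpha$ for $\alpha<h$ by dominated convergence. Under the lower bound, its limit is not in $H^h$. Theorem 1(a) gives item 1 for $X_n$.

For $\xi\in V_n\setminus\{0\}$ and $k\in\mathbb Z^d$, the piecewise constant interpolation has the following Fourier coefficient at $\xi+nk$:
$$\frac{\hat K_n(\xi)^{1/2}}{\mu_n(\xi)}W_n(\xi)\prod_i\frac{\sin\pi(\xi_i/n+k_i)}{\pi(\xi_i/n+k_i)} .$$
For $k\ne0$, the product is at most $C(|\xi|/n)\prod_i(1+|k_i|)^{-1}$ in absolute value, and $|\xi+nk|\asymp n|k|$. If $\alpha<1/2$, the sum over $k$ of $|\xi+nk|^{2\alpha}$ times the squared product is therefore at most
$$|\xi|^{2\alpha}+Cn^{2\alpha}(|\xi|/n)^2\le C|\xi|^{2\alpha}.$$
So the expected squared $H^\alpha$ norm is bounded for every $\alpha<\min(h,1/2)$. Rellich's theorem gives tightness in this open range, and the coefficients identify the limit. Convergence fails for $\alpha\ge1/2$ because nonconstant step functions are not in $H^{1/2}$. Under the lower bound it fails for $\alpha\ge h$ because $\Xi\notin H^h$ almost surely.

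For items 2 and 3, note that $\|P_jG_n\|_\infty=P_jG_n(0)\le C2^{j(d-s)}$, and that $P_jG_n=0$ once $2^j\ge Cn$. Under the lower bound, this estimate is two-sided for $2^j\le n/4$. In the two-sided case we obtain
$$b_n(B^\alpha_{\infty,\infty})\asymp n^{-\min(h-\alpha,\,d/2)},\qquad b_n\asymp\begin{cases}n^{-h},&h<d/2,\\ n^{-d/2}\log n,&h=d/2,\\ n^{-d/2},&h>d/2.\end{cases}$$
In general these are upper bounds.

Now apply Theorem 1(b) and (c). When the order is $n^{-d/2}$, both (S) and the stated tail condition follow from finite variance. In the other cases they are equivalent, by monotonicity of the tail and regular variation. ∎

## 4. The fractional kernel

From now on assume (F) with $0<s\le d$. Then $G_n(x/n)=\sum_{\xi\in V_n\setminus\{0\}}\mu_n(\xi)^{-s/2}e_\xi(x/n)$.

**Lemma 6.**

(i) There are $\delta_n\to0$ such that $|G_n(x/n)|\le\delta_nG_n(0)\,n/|x|$ for all $x\in V_n\setminus\{0\}$.

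(ii) Uniformly in $x\in V_n$,
$$\sum_{\xi\in V_n\setminus\{0\}}\mu_n(\xi)^{-d/2}e_\xi(x/n)=\omega_d\log\frac n{1+|x|}+O(1).$$

(iii) There is $C_0$ such that $G_n(x/n)\ge-C_0$ for all $n$ and $x\in V_n$.

(iv) If $h>0$ and the $\eta_z\ge0$ are i.i.d., then
$$\mathbb E\max_{x\in V_n}\big(-X[G_n,\eta](x/n)\big)\le C(\mathbb E\eta_0^2)^{1/2}.$$

*Proof.* For $m:V_n\to\mathbb R$ and $x\ne0$, summation by parts gives
$$\Big|\sum_\xi m(\xi)e_\xi(x/n)\Big|\le\frac n{4|x|_\infty}\max_i\sum_\xi|m(\xi+\mathbf e_i)-m(\xi)|,\tag{7}$$
where the $\mathbf e_i$ are the coordinate vectors.

(i) For $m=\mu_n^{-s/2}\mathbf 1_{\{\xi\ne0\}}$, the differences in (7) are $O((1+|\xi|)^{-s-1})$. Their sum is $o(G_n(0))$, because $G_n(0)\asymp\sum_{\xi\neq0}|\xi|^{-s}\to\infty$.

(ii) Put $R=n/(2\max(1,|x|_\infty))$. For $0<|\xi|<R$, the summand is $|\xi|^{-d}(1+O(|\xi|/R))$. These terms sum to $\omega_d\log R+O(1)$. If $x=0$, the remaining terms sum to $O(1)$ directly. If $x\ne0$, they sum to $O(1)$ by (7), since the absolute differences of $\mu_n^{-d/2}\mathbf 1_{\{|\xi|\ge R\}}$ sum to $O(1/R)$.

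(iii) The function $p_t(x)=N^{-1}\sum_{\xi\in V_n}e^{-t\mu_n(\xi)}e_\xi(x/n)$ is the transition kernel of a continuous-time random walk, so it is nonnegative. We have
$$G_n(x/n)=\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}(Np_t(x)-1)\,dt .\tag{8}$$
Use $Np_t-1\ge-1$ for $t\le1$, and $|Np_t-1|\le Ce^{-ct}$ for $t\ge1$.

(iv) Normalise $\mathbb E\eta_0^2=1$, and put $\eta'_z=\eta_z-\mathbb E\eta_0$. Define
$$Y_t(x)=N^{1/2}\sum_zp_t(x-z)\eta'_z-N^{-1/2}\sum_z\eta'_z .$$
Its Fourier coefficient at $\xi\ne0$ has expected modulus at most $e^{-t\mu_n(\xi)}$, and its coefficient at 0 vanishes. So $\mathbb E\max|Y_t|\le Ce^{-ct}$ for $t\ge1$. For $t\le1$, the Lipschitz constant of $Y_t$ in the variable $x/n$ has expectation at most $Ct^{-(d+1)/2}$. We may therefore restrict the maximum of $-Y_t$ to a net of at most $Ct^{-d(d+1)/2}$ sites, at expected cost $O(1)$.

For $\lambda\ge0$, the inequality $e^{-u}\le1-u+u^2/2$ on $u\ge0$ gives $\mathbb Ee^{-\lambda\eta'_0}\le e^{\lambda^2/2}$. Since $p_t\geq0$, the first sum in $Y_t(x)$ has a sub-Gaussian lower tail with variance parameter $N\sum_zp_t(z)^2\le Ct^{-d/2}$. The second sum is $O(1)$ in $L^1$. Thus
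$$\mathbb E\max_x(-Y_t(x))\le Ct^{-d/4}\sqrt{\log(2/t)}\qquad(t\le1).$$
Integrate against $t^{s/2-1}dt$ as in (8). The integral converges because $s>d/2$. ∎

Riemann sums for $s<d$, and (ii) for $s=d$, give
$$b_n\sim I_sn^{-h}\quad(s<d),\qquad b_n\sim\omega_dn^{-d/2}\log n\quad(s=d).\tag{9}$$
In particular, $N/\psi(1/b_n)\to\kappa$ when $0<h\le d/2$.

## 5. Proof of Theorem 3

The field $\Xi$ is continuous, by Corollary 2 applied to Gaussian noise. If $h>d/2$, then $\ell(t)\to0$ automatically, and item 3 of Corollary 2 proves the theorem. So assume $0<h\le d/2$. Convergence of $U_n$ is equivalent to joint convergence of $(X_n,M_n)$, because $-M_n$ is the mean of $U_n$. The same is true of tightness.

**Proposition 7.** Let $\nu$ be a measure on $(0,\infty)$ that is finite away from 0. Suppose that, along a subsequence,
$$N\mathbb P(b_n\zeta_0<-t)\to\nu(t,\infty)$$
at every continuity point $t>0$. Then, along that subsequence, $(X_n,M_n)\Rightarrow(\Xi,M)$, where
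$$M=\min\Big\{\min\Xi,\ \inf_{(y,t)\in\Pi}(\Xi(y)-t)\Big\}$$
and $\Pi$ is a Poisson process of intensity $dy\otimes\nu$, independent of $\Xi$.

*Proof.* Fix $J$ and a continuity point $\epsilon\in(0,1)$. Split $\zeta=\zeta^-+\zeta^0+\zeta^+$ according to whether $b_n\zeta_z$ lies below $-\epsilon$, in $[-\epsilon,\epsilon]$, or above $\epsilon$. Split $X_n=X^-+X^0+X^+$ accordingly. Since $b_n\to0$, we have $\mathbb E(\zeta_0^\pm)^2\to0$. Put
$$A=\{z:b_n\zeta_z<-\epsilon\},\qquad Y=S_JX_n,\qquad M_n^*=\min\Big\{\min_{\mathbb T^d}Y,\ \min_{z\in A}\big(Y(z/n)+b_n\zeta_z\big)\Big\}.$$
Below, $o_P(1)$ refers to $n\to\infty$ with $J$ and $\epsilon$ fixed.

*Step 1: the joint limit.* By the Poisson limit theorem, $\Pi_n=\{(z/n,-b_n\zeta_z):z\in A\}$ converges to the restriction of $\Pi$ to $\{t>\epsilon\}$. In particular, $|A|$ and $\sum_{z\in A}b_n|\zeta_z|$ are tight.

Replace each $\zeta_z$ with $z\in A$ by a fresh sample conditioned on $b_n\zeta_z\ge-\epsilon$. The resulting array is independent of $\Pi_n$. The replacement changes each $W_n(\xi)$ by $O_P(N^{-1/2}/b_n)=O_P(1/G_n(0))=o_P(1)$. Hence $Y$ and $\Pi_n$ converge jointly, with independent limits.

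*Step 2: the three pieces.* For $X^0$, apply (3) with $\mathcal B=B^0_{\infty,1}$, using (6). Also $\|S_JX^\pm\|_\infty=o_P(1)$. So, outside an event of probability at most $2^{1-J}$,
$$\|X^0-Y\|_\infty\le C(2^{-J\delta}+\epsilon)+o_P(1).$$

For $X^+$, Lemma 6(iv) gives $X^+\ge-o_P(1)$ uniformly on the lattice. By (1), $X^+=o_P(1)$ along any deterministic sequence of sites. Conditioning on $\zeta_z$ gives
$$\mathbb E\sum_{z\in A}X^+(z/n)^2\le C\,\mathbb E|A|\;\mathbb E(\zeta_0^+)^2\to0,$$
so $X^+=o_P(1)$ on $A$ as well.

For $X^-$, write
$$X^-(x/n)=\sum_{z\in A}b_n\zeta_z\,\frac{G_n((x-z)/n)}{G_n(0)} .$$
The ratio is at most 1, and it equals 1 at $x=z$. By Lemma 6(i), it is $o(1)$ outside the ball of radius $n\sqrt{\delta_n}$ around $z$. With probability tending to 1, these balls are disjoint for $z\in A$. So, up to a uniform $o_P(1)$:

- $X^-$ vanishes outside the balls;
- it is at least $b_n\zeta_z$ on the ball around $z$;
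- it equals $b_n\zeta_z$ at $z$.

*Step 3: comparison of minima.* The Lipschitz constants of $Y$ are tight. Step 2 therefore gives
$$M_n\ge M_n^*-C(2^{-J\delta}+\epsilon)-o_P(1)$$
outside the exceptional event.

For the matching upper bound, evaluate $X_n$ on $A$ and at the sites nearest to a fixed finite net of $\mathbb T^d$. The latter sites avoid the balls with probability tending to 1. Letting the mesh of the net tend to 0 gives $M_n\le M_n^*+C(2^{-J\delta}+\epsilon)+o_P(1)$ outside the same event.

By Step 1, $(Y,M_n^*)\Rightarrow(S_J\Xi,M^*)$, where $|M^*-M|\le\epsilon+\|\Xi-S_J\Xi\|_\infty$. Let $J\to\infty$ and $\epsilon\to0$, using (2) in $H^\alpha$ to control $X_n-Y$. ∎

By (9) and regular variation of $\psi$, for each $t>0$,
$$N\mathbb P(b_n\zeta_0<-t)=(\kappa+o(1))\,t^{-d/h}\,\ell(t/b_n).\tag{10}$$

Suppose first that $\ell\to c\in[0,\infty)$. Proposition 7 applies with $\nu(t,\infty)=c\kappa t^{-d/h}$. The void probabilities of $\Pi$ give (c), and the case $c=0$ gives sufficiency in (b).

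Suppose next that $\ell$ is bounded at infinity. By (10) and Helly's theorem, every subsequence has a further subsequence to which Proposition 7 applies. This proves tightness.

If moreover $\ell\not\to0$, then (10) and $b_{n+1}/b_n\to1$ give such a subsequence with $\nu\ne0$. In that case $M\le\min\Xi$, and by continuity of $\Xi$ the inequality is strict with positive probability. So $M$ and $\min\Xi$ have different laws, and $U_n\not\Rightarrow\Xi-\min\Xi$.

Finally, suppose $\ell$ is unbounded at infinity, and fix $D>0$. By (10) and $b_{n+1}/b_n\to1$, we have $N\mathbb P(b_n\zeta_0<-D)\ge1$ for infinitely many $n$. For these $n$, thin the set $\{z:b_n\zeta_z<-D\}$ independently, so that each site belongs to the thinned set with probability $1/N$. The thinned set is nonempty with probability at least $1-e^{-1}$.

The variable $X_n(z/n)-b_n\zeta_z$ is centred, independent of $\zeta_z$, and has bounded variance. Chebyshev's inequality and a union bound give
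$$\mathbb P(M_n<-D/2)\ge1-e^{-1}-C/D^2 .$$
Since $D$ is arbitrary, $M_n$ is not tight. This completes (a) and (b). ∎

## 6. Proof of Theorem 4

We compare with Gaussian noise by applying Lindeberg's method to a smoothed maximum, as in [C1]. The replacement is randomised, an idea used in [DZ]. The comparison costs only $O(1)$ at a fixed temperature, and two fixed temperatures are enough to locate the maximum.

Put $f(x)=N^{-1/2}(G_n(x/n)+C_0)$. By Lemma 6(iii) and (9), $0\le f\le f(0)$ and $f(0)\to I_{d/2}$. The Hausdorff–Young inequality gives
$$\|f\|_{\ell^3}\le C\Big(N^{-1}\sum_{\xi\in V_n\setminus\{0\}}(n/|\xi|)^{3d/4}\Big)^{2/3}+C_0N^{-1/6}\le C.\tag{11}$$
For $\eta\in\mathbb R^{V_n}$, define
$$\phi_x(\eta)=\sum_zf(x-z)\eta_z,\qquad\mathcal F_\beta(\eta)=\beta^{-1}\log\sum_xe^{\beta\phi_x(\eta)}.$$
The field $\phi_x(\eta)$ differs from $X[G_n,\eta](x/n)$ by the constant $C_0N^{-1/2}\sum_z\eta_z$. For centred i.i.d. $\eta$ of variance 1, this constant is $O(1)$ in $L^1$. Since $a_n\bar u_n=-M_n$, it suffices to prove
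$$\mathbb E\big|\max_x\phi_x(-\zeta)-\mathfrak m_n\big|\le C.\tag{12}$$

### Step 1: Gaussian noise

Let $\gamma$ be an array of independent standard Gaussians. We claim that
$$\mathbb E|\mathcal F_\beta(\gamma)-\mathfrak m_n|\le C_\beta\qquad\text{for every }\beta>\beta_c.\tag{13}$$
We use two published results.

**[DRZ, Proposition 1.1 and Theorem 1.2].** Let $\varphi$ be a centred Gaussian field on $\{0,\dots,n-1\}^d$ with constant variance at most $\log n+C$. Suppose that $\mathbb E(\varphi_x-\varphi_y)^2\le2\log_+|x-y|+C$. Suppose also that, for each $\delta>0$,
$$\operatorname{Cov}(\varphi_x,\varphi_y)=\log n-\log_+|x-y|+O_\delta(1)$$
for $x,y$ at distance at least $\delta n$ from the boundary. Distances here are Euclidean. Then
$$\max\varphi-\sqrt{2d}\log n+\tfrac3{2\sqrt{2d}}\log\log n$$
has bounded mean and a uniformly exponential right tail. In particular, it is bounded in $L^1$.

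**[M, Proposition 2.1], Gaussian case.** Let $(B_v)$ be the branching random walk on the $2^d$-ary tree with independent $\mathcal N(0,\log2)$ increments. Put $V(v)=2d|v|\log2-\sqrt{2d}\,B_v$, which is the boundary-case normalisation of [M]. Then, for $\lambda>1$, $k>1$ and $t\ge1$,
$$\mathbb P\Big(k^{3\lambda/2}\sum_{|v|=k}e^{-\lambda V(v)}\ge e^{\lambda t}\Big)\le C_\lambda(1+t)e^{-t}.$$

Put $\varphi_x=\omega_d^{-1/2}X[G_n,\gamma](x/n)$. Its covariance is given by Lemma 6(ii). Torus distance is at most Euclidean distance, and the two are comparable away from the boundary of the box. So the first result applies and gives
$$\mathbb E\big|\max_x\phi_x(\gamma)-\mathfrak m_n\big|\le C.\tag{14}$$

By dyadic subdivision, identify the sites with distinct tree vertices of generation $\lceil\log_2n\rceil$. For each site $x$, choose one descendant $v(x)$ in generation $k=\lceil\log_2n\rceil+k_0$. For $x\ne y$,
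$$\mathbb E(B_{v(x)}-B_{v(y)})^2\ge2\log|x-y|_\infty+2k_0\log2 .$$
For a large fixed $k_0$, this exceeds $\mathbb E(\varphi_x-\varphi_y)^2$.

For centred Gaussian vectors, the expectation of $\log\sum\exp$ is nondecreasing in the variances of the increments. This is the smooth form of the Sudakov–Fernique inequality [C2]. Taking $\lambda=\beta/\beta_c$ and integrating the tail bound of [M], we get
$$\beta\,\mathbb E\mathcal F_\beta(\gamma)\le\mathbb E\log\sum_{|v|=k}e^{\lambda\sqrt{2d}B_v}\le\lambda\big(2dk\log2-\tfrac32\log k\big)+C\le\beta\mathfrak m_n+C'.$$
Since $\mathcal F_\beta\ge\max_x\phi_x$, this and (14) prove (13).

### Step 2: replacing the noise

Fix $\beta\in(\beta_c,\theta/I_{d/2})$. For large $n$, we have $\beta f(0)\le\theta'$ for a fixed $\theta'<\theta$. Let $\langle\cdot\rangle$ denote the average over $x$ with weights proportional to $e^{\beta\phi_x(\eta)}$. Put
$$\Psi=\sqrt{1+(\mathcal F_\beta-\mathfrak m_n)^2},\qquad D_z(\eta)=\langle f(x-z)^3\rangle.$$

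For $k=1,2,3$, the derivative $\partial_z^k\mathcal F_\beta$ is $\beta^{k-1}$ times the $k$-th cumulant of $f(x-z)$ under $\langle\cdot\rangle$. The first three derivatives of $u\mapsto\sqrt{1+u^2}$ are bounded. The chain rule, Hölder's inequality and (11) give
$$|\partial_z^3\Psi|\le CD_z,\qquad\sum_zD_z=\|f\|_{\ell^3}^3\le C.\tag{15}$$

Let $\eta^{z,a}$ be $\eta$ with coordinate $z$ set to $a$. The derivative of $D_z(\eta^{z,a})$ in $a$ is $\beta$ times the covariance of $f(x-z)^3$ and $f(x-z)$ under $\langle\cdot\rangle$. Since $0\le f\le f(0)$, this derivative lies in $[0,\theta'D_z]$. Hence
$$D_z(\eta^{z,a})\le e^{\theta'(a-a')_+}D_z(\eta^{z,a'})\qquad(a,a'\in\mathbb R).\tag{16}$$

For $t\in[0,1]$, let $\eta=\eta(t)$ have i.i.d. coordinates with the mixture law $t\,\mathrm{Law}(-\zeta_0)+(1-t)\mathcal N(0,1)$. Take $\zeta_0$ and $\gamma_0$ independent of $\eta$. Then
$$\frac d{dt}\mathbb E\Psi(\eta)=\sum_z\mathbb E\big[\Psi(\eta^{z,-\zeta_0})-\Psi(\eta^{z,\gamma_0})\big].$$
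Expand $a\mapsto\Psi(\eta^{z,a})$ to second order at 0. The polynomial terms cancel in expectation, because the first two moments agree. By (15) and (16), the remainder is at most $C|a|^3e^{\theta'a_+}D_z(\eta^{z,0})$. The moment assumptions therefore give
$$\Big|\frac d{dt}\mathbb E\Psi(\eta)\Big|\le C\sum_z\mathbb ED_z(\eta^{z,0}).$$

The event $\{\eta_z\ge-2\}$ has probability at least $3/4$ and is independent of $\eta^{z,0}$. So (16) gives $\mathbb ED_z(\eta^{z,0})\le\frac43e^{2\theta'}\mathbb ED_z(\eta)$. By (15), the derivative is bounded uniformly in $n$ and $t$. Integrating over $t$ and using (13), we obtain
$$\mathbb E|\mathcal F_\beta(-\zeta)-\mathfrak m_n|\le C_\beta.\tag{17}$$

### Step 3: recovering the maximum

Choose $\beta<\beta'$ in $(\beta_c,\theta/I_{d/2})$. Since $\sum_xe^{\beta'\phi_x}\le e^{(\beta'-\beta)\max\phi}\sum_xe^{\beta\phi_x}$,
$$\frac{\beta'\mathcal F_{\beta'}-\beta\mathcal F_\beta}{\beta'-\beta}\le\max_x\phi_x\le\mathcal F_\beta .$$
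By (17), both outer expressions, evaluated at $-\zeta$, are within $O(1)$ of $\mathfrak m_n$ in $L^1$. This proves (12).

Tightness of $U_n-\mathfrak m_n=X_n+(a_n\bar u_n-\mathfrak m_n)$ now follows from Corollary 2. For $d=4$ and $s=2$, we have $\omega_4=2\pi^2$, $\beta_c=2/\pi$ and $a_nu_n=\frac{\pi^2}2v_n$. By stationarity $\mathbb Ev_n(x)=\mathbb E\bar v_n$, which gives the stated formula. ∎
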